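\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}{Problem}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
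\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ts}{\otimes}

\title[CM-representation type beyond the ACM case]{The Cohen--Macaulay representation type of projective schemes beyond the ACM case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of positive characteristic, a projective scheme of pure positive dimension which is the support of an ACM sheaf is of wild Cohen--Macaulay type, unless its $S_2$-ification is a disjoint union of varieties from the list of Faenzi and Pons-Llopis. The scheme need not be ACM, reduced or irreducible. In characteristic zero the same holds when the $S_2$-ification has a Cohen--Macaulay section ring, and for normal $\mathbb Q$-Gorenstein surfaces outside one explicit class.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Drozd \cite{D}, a finite-dimensional algebra over an algebraically closed field $k$ is either tame, so that its indecomposable modules depend on at most one parameter, or wild. For a closed subscheme $X\subset\PP^n$ of dimension $m\ge1$, the role of modules is played by ACM sheaves, which correspond to graded maximal Cohen--Macaulay modules over $k[X]$.

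The representation type is known when $X$ is reduced and arithmetically Cohen--Macaulay (ACM). Eisenbud and Herzog \cite{EH} classified the varieties of finite type, Drozd and Greuel \cite{DG} treated curves, and Faenzi and Malaspina \cite{FM} found that smooth quartic surface scrolls are tame. Faenzi and Pons-Llopis \cite{FP} then proved that $X$ is CM-wild unless it is, in its linear span, one of the following:
\begin{enumerate}[label=(\roman*)]
\item a linear space;
\item a quadric of corank at most one;
\item a chain of smooth rational curves meeting in nodes;
\item a smooth elliptic curve or a cycle of rational curves;
\item a smooth rational normal surface scroll of degree $3$ or $4$;
\item the Veronese surface in $\PP^5$.
\end{enumerate}
They ask what happens when $X$ is not ACM, and point out that this is open already for smooth surfaces. We answer their question in positive characteristic, and for most smooth surfaces in characteristic zero.

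Two adjustments are needed. First, there may be no ACM sheaf at all, as Anghel \cite{A} has shown. Discarding the primary components which are embedded, or do not lie in the support of any ACM sheaf, leaves the category unchanged. So we may assume that $X$ is \emph{pure} (equidimensional, without embedded points) and is, as a set, the support of an ACM sheaf. Second, ACM sheaves do not see modifications in codimension two. The answer must therefore involve the $S_2$-ification $\hat X\to X$, polarized by the pull-back of $\cO_X(1)$.

Call a normal $\mathbb Q$-Gorenstein surface, with polarization $H$ and canonical class $K$, \emph{borderline} if $H^1_*(\cO)=\bigoplus_jH^1(\cO(j))$ is one-dimensional, lies in a degree $t\ge1$, and
\[
(tH-K)\cdot H>0,\qquad (tH-K)^2\ge0 .
\]

\begin{thm*}
Let $X\subset\PP^n$ be a pure closed subscheme of dimension $m\ge1$ which is the support of an ACM sheaf. Assume one of the following:
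\begin{enumerate}[label=\rm(\alph*)]
\item $k$ has positive characteristic;
\item $\cO_{\hat X}$ is an ACM sheaf;
\item $\hat X$ is a connected normal $\mathbb Q$-Gorenstein surface which is not borderline.
\end{enumerate}
Then $X$ is of wild CM-type, unless the complete linear system embeds every connected component of $\hat X$ as one of the varieties {\rm(i)--(vi)}.
\end{thm*}

Wildness is meant in the sense of \cite{FP}, through representation embeddings. Condition (b) holds for all ACM subschemes, reduced or not. The exceptions are necessary: $X$ and $\hat X$ have the same ACM sheaves, and (i)--(vi) are not wild (see \cite{FP}, where singular quadrics in characteristic $2$ are left aside). For instance, two planes meeting at a point form a scheme of finite type.

In positive characteristic the existence hypothesis is often automatic, by Lemma \ref{exist}.

\begin{cor*}
In positive characteristic, the conclusion of the Theorem holds for every pure surface and for every equidimensional locally Cohen--Macaulay subscheme of positive dimension.
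\end{cor*}

Earlier results on non-ACM varieties concern particular classes, such as various surfaces \cite{Ca} and abelian varieties \cite{MB}, or allow the embedding to change: Coskun and Nuer \cite{CN} prove Ulrich wildness of Cohen--Macaulay varieties of dimension at least two for large multiples of a polarization. The use of Frobenius to produce ACM sheaves goes back to Hartshorne, Hochster and Peskine--Szpiro. Pine \cite{P} has recently used it to construct Ulrich bundles on smooth surfaces.

\medskip
Here is the plan of the proof. Theorem \ref{A} says that one indecomposable sheaf with two independent moduli suffices for wildness. It is a tool in the spirit of \cite{D,CB}, proved here for lack of a published reference. Section \ref{sing} reduces the problem to normal varieties. Section \ref{cm} settles (b) with the syzygy argument of \cite{FP}.

When $k[X]$ is not Cohen--Macaulay, ordinary syzygies no longer give ACM sheaves. Our substitute, and the main step of the paper, is Theorem \ref{B}. It resolves a bundle on a curve section by widely spaced twists of one ACM sheaf and pushes the resolution forward by Frobenius. This handles sectional genus at least two, while lower genus is treated directly in Section \ref{low}.

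In characteristic zero we use the failure of the ACM property itself. On a surface that is not wild, a class in $H^1_*(\cO)$ forces the ACM sheaves to be closed under a tensor operation. Section \ref{zero} shows that this can only happen on borderline surfaces.

\medskip
One would like to remove (a)--(c) altogether, and we have not been able to do so.

\begin{prob}
Does the Theorem hold in characteristic zero without {\rm(b)} or {\rm(c)}?
\end{prob}

Among smooth surfaces, only borderline ones are left undecided. Such surfaces exist: a smooth divisor of bidegree $(1,4)$ in $\PP^1\times\PP^2\subset\PP^5$ is one.

\section{ACM sheaves and CM-wildness}

Put $R=k[X]$ and fix a Noether normalization $A\subset R$ generated by linear forms. Through $\Gamma_*$, ACM sheaves correspond to finitely generated graded $R$-modules which are free over $A$. The rank over $A$ is the \emph{multiplicity}. Morphisms have degree zero unless we say otherwise.

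A \emph{family} over a $k$-algebra $\Sigma$ is a graded $(R,\Sigma)$-bimodule $M$ which is finitely generated and projective over $A\ts\Sigma^{\rm op}$. The scheme $X$ is \emph{CM-wild} if every finitely generated $\Sigma$ has a family $M$ such that $M\ts_\Sigma-$ preserves indecomposability and non-isomorphy of finite-dimensional modules. It suffices to treat the Kronecker quiver with three arrows \cite[\S2.2]{FP}. In particular, by \cite[\S3]{FP}, $X$ is CM-wild if it has simple ACM sheaves $\cA,\cB$ with
\begin{equation}\label{kron}
\Hom(\cA,\cB)=\Hom(\cB,\cA)=0,\qquad\dim\Ext^1(\cB,\cA)\ge3 .
\end{equation}

Let $X$ be pure and let $j:U\to X$ be its Cohen--Macaulay locus, whose complement has codimension at least two. Then $\hat X=\operatorname{Spec}j_*\cO_U$ is finite over $X$. Every ACM sheaf satisfies $\cE=j_*j^*\cE$, so the ACM sheaves on $X$ and on $\hat X$ are the same.

In characteristic $p$ we write $\Fr$ for the $e$-th iterate of the absolute Frobenius, and $q=p^e$. Thus $H^i((\Fr_*\cE)(t))=H^i(\cE(tq))$, and $\Fr_*$ preserves ACM sheaves.

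\begin{lem}\label{exist}
In positive characteristic, the support of a locally Cohen--Macaulay sheaf $\cE$ of pure dimension $m$ is the support of an ACM sheaf.
\end{lem}

\begin{proof}
Only finitely many twists of $\cE$ have intermediate cohomology. So $\Fr_*(\cE(j))$ is ACM for $q\gg j\gg0$.
\end{proof}

The Corollary follows from the Theorem by taking $\cE=\cO_{\hat X}$.

\section{CM-wildness from fields of definition}

From now on $k'$ denotes an algebraically closed extension of $k$.

\begin{THM}\label{A}
If $X$ is not CM-wild, then every indecomposable ACM sheaf on $X_{k'}$ is defined over a subfield of transcendence degree at most one over $k$.
\end{THM}

\subsection{Modules of infinite rank}

We allow graded $R$-modules $M$ which are $A$-free on an infinite basis, with degrees in a fixed interval $[a,b]$. They are generated and presented in degrees at most $b+1$. Hence $M\mapsto\underline M=\bigoplus_{i=a}^{b+1}M_i$ is a fully faithful functor into the modules over the finite-dimensional algebra $\Gamma=(R_{i-j})_{a\le i,j\le b+1}$.

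For a family $G$ over $\Sigma$, consider the $\Sigma$-bimodule $Q=\Hom_\Sigma(\underline G,\Sigma)\ts_\Gamma\underline G$. By adjunction,
\begin{equation}\label{Q}
\Hom_R(G\ts_\Sigma N,G\ts_\Sigma N')=\Hom_\Sigma(Q\ts_\Sigma N,N').
\end{equation}
If $(e_i)$ is a basis of $\underline G$ over $\Sigma$, the elements $q_{ij}=e_i^*\ts e_j$ generate $Q$. The value of a morphism on $q_{ij}$ is its $(i,j)$ matrix entry.

Let $M$ be a family over a skew field $K$. Then $\underline M$ is endofinite, that is, of finite length over $\End_R(M)$. By the structure theorem for endofinite modules \cite[\S4]{CB}, $M$ is a direct sum of copies of finitely many non-isomorphic modules $G_i$, where $\underline G_i$ is endofinite and $\End(G_i)$ is local with nilpotent radical. Let $\Delta_i$ be the residue skew field.

On direct sums of copies of these modules, let $\Theta_i$ be $\Hom(G_i,-)$ modulo the maps which are not split injections. By Azumaya's theorem and nilpotence of the radical, it commutes with direct sums. It sends $G_i$ to $\Delta_i$ and the other $G_j$ to $0$. So $\End(M)$ surjects onto $\End_{\Delta_i}(P_i)$, where $P_i=\Theta_i(M)$.

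The projection onto a copy of $G_i$ is an idempotent with local corner ring, so $P_i$ is the only simple $\End(M)$-module it does not kill. Therefore the $P_i$ are the composition factors of $\underline M$. In particular they are finite-dimensional over $K$.

\subsection{The free skew field}

Let $\Sigma=k'\langle x,y\rangle$ and let $\KK$ be its universal skew field of fractions. We use three facts \cite{Am,Co}. The centre of $\KK$ is $k'$. It is the direct limit of the universal localizations $\Sigma_f$ at full square matrices $f$. Each such $f$ becomes invertible on some non-zero finite-dimensional $\Sigma$-module.

In $U=\KK^2$, let $U_1,U_2$ be the axes and $U_3,U_4,U_5$ the graphs of left multiplication by $1,x,y$.

\begin{lem}\label{free}
Let $M$ be a family over $\KK$ and $W\ne0$ a finite-dimensional $k'$-space. Suppose that $\End_{R\ts k'}(M)$ acts $k'$-linearly on $W\ts_{k'} U$, extending the right action of $\KK$ and preserving each $W\ts U_a$. Then $X$ is CM-wild.
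\end{lem}

\begin{proof}
Work first over $k'$. An operator preserving the five subspaces is $\alpha\oplus\alpha$, where $\alpha$ commutes with $x$ and $y$, hence with the left action of $\KK$. So $\End(M)$ maps to $\End(W)\ts\KK^{\rm op}$. The image contains $\KK^{\rm op}$, so it is $B\ts\KK^{\rm op}$ for a subalgebra $B$. Thus a matrix ring over $\KK^{\rm op}$ is a quotient of $\End(M)$.

The kernel is a maximal ideal, so it contains the annihilator of some $P_i$. The ring $\End_{\Delta_i}(P_i)$ has a non-zero artinian quotient only if $P_i$ is finite-dimensional over $\Delta_i$. Hence $\Delta_i\simeq\KK^{\rm op}$.

Lift $x,y$ to $\End(G_i)$. Full matrices remain invertible, so $G=G_i$ becomes a family over $\KK$ with $\End(G)=\KK^{\rm op}\oplus\mathrm{rad}$. Choose a basis of $\underline G$ adapted to a composition series over $\End(G)$. Since $\End(G)=\Hom_\KK(Q,\KK)$ separates the points of $Q$, we get
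\begin{equation}\label{tri}
q_{ij}=0\ \ (i>j),\qquad q_{ii}=q_{11},\qquad xq_{11}=q_{11}x,\qquad yq_{11}=q_{11}y .
\end{equation}
The family, the basis and these relations descend to some $\Sigma_f$. Together with a module on which $f$ is invertible, they involve finitely many elements of $k'$, subject to finitely many equations. By the Nullstellensatz we may now assume $k'=k$.

By \eqref{Q} and \eqref{tri}, any morphism $G\ts N\to G\ts N'$ is triangular, and its diagonal entries all equal one $\Sigma$-linear map. So $G\ts_{\Sigma_f}-$ preserves indecomposability and non-isomorphy. Finally, $f$ is invertible on two general simple $\Sigma$-modules of some dimension $r\ge2$. They have $\dim\Ext^1=r^2\ge3$, so their extensions embed the representations of the Kronecker quiver into $\Sigma_f$-modules.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Take a counterexample, defined over a field of minimal transcendence degree. Lemma \ref{free} gives wildness over the original field whatever $k'$ is, so we may enlarge $k$. We may thus assume that the sheaf comes from a family $M$ over a finitely generated field $K$ of transcendence degree two.

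\smallskip\noindent\textbf{Step 1.} \emph{Each $\Delta_i$ is a finitely generated field of transcendence degree at most one.}

The skew field $\Delta_i$ acts faithfully on $P_i$, so it is finite over its centre $Z$ by Kaplansky's theorem. The field $Z$ embeds in a finite extension of $K$, so it is finitely generated. By Tsen's theorem, it suffices to exclude that $Z$ has transcendence degree two. In that case $P_i$ is finite over both $K$ and $Z$.

Put $k'=\bar K$ and complete $P_i\ts_kk'$ at a $k'$-point of its support over $K\ts Z\ts k'$. We obtain a module $V\ne0$, finite and free over completions $(O,\fn)$ of $K\ts k'$ and $(O',\fn')$ of $Z\ts k'$. Both are power series rings in two variables.

Choose $l$ with $\fn^lV\subset\fn'V$. By prime avoidance there are $f_1,\dots,f_5\in\fn^l$ whose determinants $d_a\in O'$ on $V$ are pairwise coprime. Then $g_a=\prod_{b\ne a}d_b$ kills $V/f_bV$ for $b\ne a$ and is injective on $V/f_aV$. Put $I_a=(f_a)+\fn^L$. For $L\gg0$, Artin--Rees gives $(I_aV:g_a)\subset\fn'V$. Define
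\[
N=(O\ts_{k'} U)\Big/\bigcap_a(I_a\ts U+O\ts U_a).
\]
The $R\ts k'$-endomorphisms of the family $M\ts_KN$ act $Z\ts k'$-linearly on $\Theta_i(M\ts_KN)=P_i\ts_KN$. So they act on its primary component $Y=V\ts_ON$. With $W=V/\fn'V$ we have $Y/\fn'Y=W\ts U$, and the image of $\ker(g_a|_Y)$ there is $W\ts U_a$. Lemma \ref{free} gives a contradiction.

\smallskip
Now put $Z=\prod\Delta_i$ and $G=\bigoplus G_i$. The ring $Z\ts_kZ$ is a product of fields and Dedekind domains, so $Z$ has Hochschild dimension at most one and lifts to $\End(G)$. Thus $G$ is a family over $Z$. Choose $\Delta_i$-bases of the $\underline G_i$ adapted to a composition series of $\underline G$.

As in \eqref{tri}, $Q=Z\oplus\bar Q$, where the $q_{ij}$ with $i<j$ generate $\bar Q$. Let $Q_s$ be generated by those with $0<j-i\le s$. Write $\varphi_0$ for the restriction of a morphism \eqref{Q} to $Z$. Composition is described by the bimodule map
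\[
Q\to Q\ts_ZQ,\qquad q_{ij}\mapsto\textstyle\sum_hq_{ih}\ts q_{hj}.
\]
Its component $\mu$ in $\bar Q\ts_Z\bar Q$ sends $Q_s$ into $Q_{s-1}\ts_ZQ_{s-1}$.

\smallskip\noindent\textbf{Step 2.} \emph{Each $Q_s$ is a projective bimodule.}

Take a minimal $s$ for which this fails. Then $Q_s$ contains a simple torsion module $F$ over a Dedekind factor of $Z\ts Z$. We view $F$ as a field, finite over both actions of $Z$. Since $Q_{s-1}\ts_ZQ_{s-1}$ is projective, $\mu(F)=0$. So restrictions to $F$ satisfy
\begin{equation}\label{leib}
(\psi\varphi)_F=\psi_0\varphi_F+\psi_F\varphi_0 .
\end{equation}

Put $k'=\bar F$. Let $O=k'[[\tau]]$ be the completion of $F\ts k'$ at the diagonal point. Let $O_1=k'[[u]]$ and $O_2=k'[[v]]$ be the completions of $Z\ts k'$ inside it, for the right and left actions. Set
\[
N=\bigoplus_{a=1}^5O_1/(u^{6a})\ts U_a,\qquad N'=O_2/(v^7)\ts U .
\]
As $\Hom_{O_2}(O,O_2)\simeq O$, the group $\Ext^1_{Z\ts k'}(F\ts_ZN,N')$ has the functorial summand $\Ext^1_{O_1}(N,O\ts_{O_2}N')$. This summand maps onto $\bigoplus_a\Hom_{k'}(U_a,O/(\tau^6)\ts U)$. Let $\iota_a:U_a\to U$ be the inclusion, and choose a class $\nu=\sum\nu_a\ts\iota_a$ with image $(\tau^a\iota_a)_a$.

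Since $Z\ts k'$ is hereditary, each $\nu_a$ extends from $F$ to $\bar Q$. Since $Z$ is semisimple, the extended class is represented by a $k$-derivation $\xi:k'\to\Hom_Z(\bar Q\ts_ZN,N')$. Let $c\in k'$ act on $G\ts_Z(N\oplus N')$ by $c+\xi(c)$. This defines an extension of $R\ts k'$-modules with class of the form $\sum\xi_a\ts\iota_a$, hence a family over $\KK$.

Let $\varphi$ be an $R\ts k'$-endomorphism of it. Then $\varphi_0$ is $k'$-linear, and by \eqref{leib} its diagonal blocks $\alpha$ on $N$ and $\beta$ on $N'$ satisfy $\beta\nu=\nu\alpha$. For $b<a$, a map $O_1/(u^{6a})\to O_1/(u^{6b})$ acts on $\Ext^1$ by a multiple of $u^6$. So the coefficient of $\tau^a$ in the $a$-th component shows that $\beta\bmod v$ preserves $U_a$. Moreover $\varphi\mapsto\beta\bmod v$ is multiplicative, because $N$ has no cyclic summand of length $7$. Lemma \ref{free} again gives a contradiction.

\smallskip\noindent\textbf{Step 3.} \emph{The sheaf depends on one parameter.}

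Write $M=G\ts_ZP$ as an $R$-module, and let $\sigma:K\to\End(M)$ be the action of $K$. Its component $\sigma_0$ makes $P$ a $Z\ts K$-module, finite over $K$.

If $\sigma-\sigma_0$ vanishes on $Q_{s-1}$, its restriction to $Q_s$ is a derivation, with class in $\Ext^1_{Z\ts K}(Q_s\ts_ZP,P)$. This group is zero by Step 2. So the derivation is the restriction of $[h,\sigma_0]$ for some $h$ with $h_0=0$. After conjugation by $1+h$, the two actions agree on $Q_s$. By induction, $M\simeq G\ts_ZP$ as a family over $K$.

Since $M\ts_K\bar K$ is indecomposable, $P\ts_K\bar K=(\Delta_i\ts\bar K)/\mathfrak p^j$, where $\mathfrak p$ corresponds to an embedding $\Delta_i\to\bar K$. So $M\ts_K\bar K$ is defined over the image of $\Delta_i$, contrary to its choice. \qed

\subsection{Counting extensions}

\begin{cor}\label{count}
Let $M,N$ be the modules of two ACM sheaves, with total multiplicity $e$ and $\Hom(N,M)=0$. Let $\mathsf G$ be the image of $\Aut M\times\Aut N$ in the linear group of $W=\Ext^1_R(M,N)_0$. If $\dim W>\dim\mathsf G+e$, then $X$ is CM-wild.
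\end{cor}

\begin{proof}
The middle term of the generic extension has at most $e$ indecomposable summands. If $X$ is not wild, it is therefore defined over an algebraically closed field of transcendence degree at most $e$. The classes with this middle term form one $\mathsf G$-orbit, defined over that field. Hence $\dim W\le\dim\mathsf G+e$.
\end{proof}

\section{Schemes singular in codimension one}\label{sing}

\begin{prop}\label{codim1}
Let $X$ be as in the Theorem and assume {\rm(a)} or {\rm(b)}. If $X$ is not reduced, or if $m\ge2$ and $X$ is singular in codimension one, then $X$ is CM-wild.
\end{prop}

\begin{proof}
Let $\xi$ be a non-reduced generic point if there is one, and otherwise a singular point of codimension one. Put $O=\cO_{X,\xi}$. It suffices to find ACM sheaves whose modules $M,N$ satisfy $\Ext^1_O(M_\xi,N_\xi)\ne0$. Indeed, then $\dim\Ext^1_R(M,N)_t$ is unbounded, while $\Hom(N(t),M)=0$ for $t\gg0$, so Corollary \ref{count} applies. This idea comes from \cite[\S6]{FP}.

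Under (b), take two consecutive high syzygies over $\Gamma_*(\cO_{\hat X})$ of the prime ideal of $\xi$. Their defining extension does not split at $\xi$, because $O$ is not regular.

Under (a), let $\cE$ be an ACM sheaf with support $X$. Take $M=N=\Gamma_*(\Fr_*\cE)$ with $q\gg0$. If $\xi$ is a generic point, $M_\xi$ is a non-zero vector space over the residue field, and we are done.

Otherwise let $\tilde O$ be the normalization of $O$, let $c$ be a non-zero-divisor in the conductor, and put $L=\tilde O\cE_\xi$. The endomorphism $\Fr_*(c)$ of the faithful projective $\tilde O$-module $\Fr_*L$ factors $O$-linearly through $M_\xi$. For $q\gg0$ its image is not contained in $\mathfrak p^{[q]}L$ for any maximal ideal $\mathfrak p$, so it contains a unimodular element. Hence $\tilde O$ is a direct summand of $M_\xi$. Finally,
\[
0\ne\Ext^1_{\tilde O}(\tilde O\ts_O\tilde O,\tilde O)\subset\Ext^1_O(\tilde O,\tilde O),
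\]
because the kernel of $\tilde O\ts_O\tilde O\to\tilde O$ is a non-zero torsion module.
\end{proof}

A connected reduced projective curve is wild unless it is as in (iii) or (iv), where a chain may have one component \cite{DG}. This proves the Theorem for $m=1$.

For $m\ge2$ we may now assume that $\hat X$ is normal. ACM sheaves then split according to its components. So \emph{from now on $X$ is integral of dimension $m\ge2$ and regular in codimension one}. We write $d$ for its degree, $c=m-1$, and $C$ for a general linear section of codimension $c$. This is a smooth connected curve in the regular locus. Let $g$ be its genus.

\section{Varieties with Cohen--Macaulay section ring}\label{cm}

Assume (b) and put $\hat R=\Gamma_*(\cO_{\hat X})$. Then $T=\Gamma_*(\cO_C)$ is the quotient of $\hat R$ by a regular sequence of $c$ linear forms.

\subsection{Positive sectional genus}

Suppose $g\ge1$. Take $C$ generic over $k$, defined over some $k'$. It is not defined over a field of transcendence degree one, since a one-parameter family of curves cannot join two general points of $X$.

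Let $\lambda$ be a non-trivial line bundle of degree zero on $C$. Let $F_\bullet$ be the minimal $\hat R\ts k'$-free resolution of $L=\Gamma_*(\lambda(1))$, and $M$ its $c$-th syzygy, which is maximal Cohen--Macaulay. As in \cite[\S4]{FP}, dualizing gives
\[
F_{c-1}^*\to M^*\to\Hom_T(L,T)(c)=\Gamma_*(\lambda^{-1}(c-1))\to0 .
\]
The first term is generated in degrees at most $1-c$, and the last term vanishes in these degrees. So the additive functor $M\mapsto M^*/\langle M^*_{\le1-c}\rangle$ sends some indecomposable summand of $M$ to $\Gamma_*(\lambda^{-1}(c-1))$. That summand determines $C$, and $X$ is wild by Theorem \ref{A}.

\subsection{Minimal degree}

If $g=0$, then $T$, and hence $\hat R$, is generated in degree one, and $\hat X$ is a variety of minimal degree. By \cite[\S7]{FP} it is wild unless it is as in (i), (ii), (v) or (vi).

For the cone over the twisted cubic, the sheaves constructed there appear to be decomposable, so we give another argument. Here $\hat R=R^0[z]$. Let $F$ be the extension to $\hat R$ of the $R^0$-module of $\cO_{\PP^1}(2)$. Then $\Ext^1(F,F)=k[z](1)^2$, and $R^0_+$ acts on it trivially. Take $M=\bigoplus_{i=1}^8F(i)$ and $N=M(8)$. In Corollary \ref{count} we have $\dim W=128$ and $e=48$. The group $\mathsf G$ acts through pairs of triangular $8\times 8$ matrices, so $\dim\mathsf G\le72$, and the cone is wild.

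This proves the Theorem under (b).

\section{Varieties of sectional genus at most one}\label{low}

The following is essentially the classical description of varieties with elliptic curve sections. We give a proof valid in all characteristics.

\begin{prop}\label{genus1}
If $g\le1$, then either {\rm(b)} holds or $X$ is CM-wild.
\end{prop}

\begin{proof}
Take a general flag of linear sections $C\subset Y\subset\dots\subset\hat X$, with $\dim Y=2$. They are normal by Bertini's theorems.

Suppose $H^1(\cO_Y)=0$. The map $H^1(\cO_Y(t-1))\to H^1(\cO_Y(t))$ is injective for $t\le0$ and surjective for $t\ge1$, so $H^1_*(\cO_Y)=0$. Going up the flag, Enriques--Severi--Zariski vanishing gives $H^1_*(\cO)=0$ at each step. So each section ring is the quotient of the next by a linear form, and (b) holds.

Suppose $H^1(\cO_Y)\ne0$. A resolution $\tilde Y$ has $K\cdot C=2g-2-d<0$ with $C$ nef, so it is birationally ruled. It is not rational, and $C$ dominates the base. So the base is elliptic and $g=1$. Over a relatively minimal model, with fibre $f$ and canonical class $K_0$, write
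\[
C\equiv-\tfrac a2K_0+bf-\textstyle\sum m_iE_i,\qquad 0\le m_i\le a=C\cdot f .
\]
Then $ad=-aK\cdot C=2ab-a\sum m_i\le2ab-\sum m_i^2=d$, so $a=1$. Thus the general fibre maps to a line, $C$ is a section, and exactly one line passes through a general point of $Y$.

Consequently, the set of lines of $X$ through a general point $x$ meets a general linear space of codimension $m-2$ in exactly one point. So $X$ contains a unique $(m-1)$-plane $\Pi_x$ through $x$. For $x\in C$, this plane is spanned by the rulings through $x$ of $m-1$ general surface sections containing $C$. It therefore depends rationally on $x$.

We obtain a globally generated bundle $\cG$ of rank $m$ on $C$ and a generically bijective map $\phi:\PP(\cG)\to X$. It is separable because $\Pi_x$ is transverse to $C$. So $\phi$ is birational and $\deg\cG=d\ge3$.

Let $\pi:\PP(\cG)\to C$ be the projection. Put $\cA=\pi^*\alpha\ts\cO(1)$ and $\cB=\pi^*\beta$, with $\alpha,\beta$ general line bundles of degrees $0$ and $d$. Neither has higher cohomology, and their twists by $-1,\dots,-m$ are acyclic. So their derived direct images under a finite projection of $X$ to $\PP^m$ are trivial bundles. Hence $\phi_*\cA=R\phi_*\cA$ and $\phi_*\cB=R\phi_*\cB$ are ACM of rank one, with the same Hilbert polynomial.

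Since $\cB$ is globally generated, it equals $\phi^*\phi_*\cB$ modulo torsion. So $\phi_*\cB$ determines $\beta$, and $\phi_*\cB\not\simeq\phi_*\cA$. For the same reason, a non-split extension of $\cB$ by $\cA$ stays non-split under $\phi_*$. As
\[
\dim\Ext^1(\cB,\cA)=h^1(\cG\ts\alpha\ts\beta^{-1})\ge(m-1)d\ge3,
\]
condition \eqref{kron} holds for the two direct images.
\end{proof}

\section{CM-wildness from Frobenius syzygies}\label{frob}

Assume that $k$ has characteristic $p>0$ and that $X$ has a non-zero ACM sheaf.

\begin{THM}\label{B}
Let $\lambda$ be a vector bundle on $C$ with $H^0(\lambda)=0$. For $q\gg0$ there is an ACM sheaf $\cM$ on $X$ such that
\[
H^0(\cM|_C)=0\qquad\text{and}\qquad\Fr_*\lambda\subset\cM|_C .
\]
\end{THM}

\subsection{One syzygy}

Let $\cE$ be a high Frobenius push-forward of a non-zero globally generated ACM sheaf. Put $\cB=\cHom(\cE,\cE)$ and $W=H^0(\cE)$. Then $\cE$ is ACM and $H^0(\cE(-1))=0$, so $W$ injects into $H^0(\cE|_C)$. Also, $W$ generates $\cE$ over $\cB$, because $\Fr_*\cO_X\subset\cB$.

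Call a coherent right $\cB$-module $\cV$ \emph{admissible} if it is locally projective outside $C$, and its associated points are among the generic points of $X$ and $C$. Put $\cV^\flat=\cV\ts_\cB\cE$.

Near $C$ the sheaf $\cE$ is locally free, so $\flat$ is a Morita equivalence there. Hence admissible modules have no higher Tor with $\cE$, and $\cV^\flat$ satisfies the same condition on associated points. Regularity is meant in the sense of Castelnuovo--Mumford.

\begin{lem}\label{step}
There are integers $r,r'$ with the following property. Every $(-r)$-regular admissible $\cV\neq 0$ fits into an exact sequence
\[
0\to\cV'\to\cB^b\oplus\cB(-1)^{b'}\to\cV^a\to0,\qquad a\ge1,
\]
where $\cV'$ is admissible and $r'$-regular, and the induced map
\[
H^0(\cE(j))^b\oplus H^0(\cE(j-1))^{b'}\to H^0(\cV^\flat(j))^a
\]
is surjective for $j\ge0$ and bijective for $j=0$.
\end{lem}

\begin{proof}
All constants below are independent of $\cV$. Extend $\cB\ts W\to\cE$ to a resolution by sums of twists of $\cB$. It stays exact after tensoring with $\cV$. Its first $m+1$ terms thus provide $t_0\ge0$ such that, for every $(-t_0)$-regular admissible $\cV$,
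\begin{equation}\label{reg}
\cV^\flat\text{ is $0$-regular and }H^0(\cV)\ts W\to H^0(\cV^\flat)\text{ is onto.}
\end{equation}

A non-zero $s\in W$ generates $\cE$ over $\cB$ at the generic point of $C$. So there is a form $f$ of some degree $u$, not vanishing identically on $C$, with $fW\subset H^0(\cB(u))\,s$. This condition is constructible in $s$ and persists when $u$ grows. It also holds, for some $u$, at each non-closed point of the projective space of $W$. By noetherian induction one $u$ works for all $s$.

Let $\cV$ be $(-r)$-regular with $r\ge t_0+u+1$. Put $Z=H^0(\cV)$ and $T=H^0(\cV^\flat)$, so that $Z$ acts by linear maps $W\to T$. By \eqref{reg}, $ZW=T$, and for $s\ne0$
\[
Zs\supset H^0(\cV(-u))\,fW=fH^0(\cV^\flat(-u)).
\]
As $f$ is a non-zero-divisor on $\cV^\flat$, we get $\dim Zs\ge h^0(\cV^\flat(-u))$.

For a graded module $N$ over $S=k[x_0,\dots,x_n]$ generated in degree zero, the ratio $\dim N_j/\dim S_j$ is non-increasing; one sees this by passing to a monomial initial module and double counting. Since $\cV^\flat$ is $(t_0-r)$-regular, for $r$ large
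\[
\frac{\dim Zs}{\dim T}\ge\frac{\dim S_{r-t_0-u}}{\dim S_{r-t_0}}\ge1-\frac1{\dim W}.
\]
Hence $\dim ZW'/\dim T\ge\dim W'/\dim W$ for every subspace $W'\subset W$. In other words, the Kronecker module $Z\ts W\to T$ is semistable.

A semistable quiver representation has a non-vanishing semi-invariant, of weight a positive multiple of the stability weight \cite{K}. Semi-invariants are spanned by determinants, in any characteristic \cite{DW}. For Kronecker modules this says that some matrix with entries in $Z$ defines an isomorphism $W^b\to T^a$, with $a,b\ge1$.

This matrix gives a map $\cB^b\to\cV^a$. Add to it the evaluation map $H^0(\cV^a(-1))\ts\cB(-1)\to\cV^a$. The sum is surjective, and it is surjective on sections in every twist $j\ge-1$. Its kernel $\cV'$ is torsion-free and locally split outside $C$, so it is admissible. By the cohomology sequence, $\cV'$ is $r'$-regular with $r'=\max(0,\operatorname{reg}\cB+1)$.

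After applying $\flat$, surjectivity for $j\ge0$ follows from \eqref{reg}. Bijectivity for $j=0$ holds because $H^0(\cE(-1))=0$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Take $q\ge r+r'$ so large that $\cV_0=\cHom(\cE,\lambda(q))$ is $(-r)$-regular. It is admissible and $\cV_0^\flat=\lambda(q)$. Define $\cV_{i+1}=\cV_i'(q)$ by Lemma \ref{step}. This module is again $(-r)$-regular, so the process continues with the same $q$.

For every $i$ we have $H^0(\cV_i^\flat(-q))=0$. So the sheaves $\cM_i=\Fr_*\cV_i^\flat$ satisfy $H^0(\cM_i(-1))=0$. They fit into exact sequences
\begin{equation}\label{syz}
0\to\cM_{i+1}(-1)\to\cP_i\to\cM_i^{a_i}\to0,
\end{equation}
where $\cP_i=\Fr_*(\cE^{b_i}\oplus\cE(-1)^{b_i'})$ is ACM. These sequences remain exact under $\Gamma_*$: in negative degrees $\cM_i$ has no sections, and in the other degrees the lemma applies.

The module of $\cM_0=(\Fr_*\lambda)(1)$ has depth two. By the depth lemma, that of $\cM_c$ has depth $c+2=m+1$. So $\cM=\cM_c(-1)$ is ACM. It has no sections, hence neither has $\cM|_C$.

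It remains to find $\Fr_*\lambda$ in the restriction, for which we use Tor as in \cite{EH,DT}. The $\cP_i$ are locally free along $C$. So, with $a=a_0\cdots a_{c-1}$, the sequences \eqref{syz} give an injection
\[
\mathcal Tor_c^{\cO_X}(\cM_0,\cO_C)^a\hookrightarrow\cM_c(-c)|_C .
\]
By the Koszul complex, the left side is $\cM_0(-c)^a$. Twisting by $c-1$ finishes the proof. \qed

\subsection{Varieties of higher sectional genus}

We complete the proof of the Theorem under (a). By Sections \ref{cm} and \ref{low} we may assume $g\ge2$. Keep $C$ defined over $k$, and let $\lambda$ be the generic point of $\Pic^{g-1}(C)$, over some $k'$. Then $\lambda$ and $\Fr_*\lambda$ have no cohomology, so $\Fr_*\lambda$ has slope $g-1$. It is stable, because Frobenius push-forward preserves stability on smooth curves of genus at least two \cite{S}.

Apply Theorem \ref{B} over $k'$. There is a non-zero map $\Fr_*\lambda\to\cM'|_C$ for some indecomposable summand $\cM'$ of $\cM$. Since $H^0(\cM'|_C)=0$, all subsheaves of $\cM'|_C$ have slope at most $g-1$. So the map is injective, and $\Fr_*\lambda$ is a Jordan--H\"older factor of the first Harder--Narasimhan piece of $\cM'|_C$.

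Therefore $\Fr_*\lambda$ is defined over any algebraically closed field of definition of $\cM'$. The same holds for
\[
\lambda=\det\Fr_*\lambda\ts(\det\Fr_*\cO_C)^{-1}.
\]
Such a field has transcendence degree at least $g\ge2$. By Theorem \ref{A}, $X$ is CM-wild.

\section{Surfaces in characteristic zero}\label{zero}

It remains to treat (c) in characteristic zero. We work on $\hat X$ with reflexive sheaves, and take reflexive hulls of their tensor products and symmetric powers. Assume that $X$ is not CM-wild and that (b) fails, and fix $0\ne\eta\in H^1(\cO(t))$. By Mumford's vanishing theorem, $t\ge0$. We must show that $\hat X$ is borderline.

\subsection{The action of $\eta$ on morphisms}

The next lemma resembles the behaviour of almost split sequences under tensor products in \cite{AC}.

\begin{lem}\label{rad}
Let $\cE$ be ACM and let $\varphi$ lie in the graded Jacobson radical of $\Lambda=\Gamma_*\cHom(\cE,\cE)$. Then $\eta\varphi=0$ in $H^1_*\cHom(\cE,\cE)$.
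\end{lem}

\begin{proof}
Let $\cS$ be the algebra of functions on the affine line bundle defined by $\eta$. Fibrewise differentiation $\partial:\cS\to\cS(-t)$ is surjective and locally nilpotent, with kernel $\cO$. It acts on $\tilde\Lambda=\Gamma_*(\cHom(\cE,\cE)\ts\cS)$ with kernel $\Lambda$. The cokernel embeds in the finite-dimensional space $H^1_*\cHom(\cE,\cE)$, and the class of $\varphi$ there is $\eta\varphi$.

By local nilpotence and finiteness of the cokernel, the spaces $\partial^i\tilde\Lambda$ stabilize to a subspace $\mathfrak d$ of finite codimension. It is an ideal, because $\partial$ is surjective on $\tilde\Lambda\ts\mathfrak d\ts\tilde\Lambda$. Put $B=\tilde\Lambda/\mathfrak d$. Then $\Lambda$ surjects onto $\ker(\partial|_B)$.

If $B$ is semisimple, its trace form identifies $\partial B$ with the orthogonal of $\ker\partial$, which contains the radical of $\ker\partial$. So $\varphi\in\partial\tilde\Lambda$, as required. We now suppose that the radical $J$ of $B$ is non-zero, and derive a contradiction.

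In characteristic zero, $\partial$ preserves $J$ and is inner on $B/J$. So simple $B$-modules carry a compatible grading and a nilpotent operator $\partial$. Choose two of them with $\Ext^1_B(Y'',Y')\ne0$, and a non-zero homogeneous class killed by $\partial$. After a shift, it gives an extension
\[
0\to Y'\to Y\to Y''\to0
\]
compatible with the grading and with $\partial$. The bimodule map $J\to\Hom_k(Y'',Y')$ is non-zero, hence surjective.

Let $N,N'$ be finite-dimensional graded spaces with nilpotent operators $\partial$ of degree $-t$. Let $\nu:N\ts Y''\to N'\ts Y'$ be any linear map of degree $-t$. Lift it through $J$ to a map $N\to N'\ts\tilde\Lambda$, and let $\cM$ be the kernel of $\partial+\nu$ on $(N\oplus N')\ts\cE\ts\cS$. It is filtered by twists of $\cE$, so it is ACM, and $\cM\ts\cS=(N\oplus N')\ts\cE\ts\cS$.

Tensor the extension above with $\Gamma_*(\cHom(\cE,\cM)\ts\cS)$ over $\tilde\Lambda$. This gives an exact sequence of $k[\partial]$-modules $0\to T'\to T\to T''\to0$, where $T=(N\oplus N')\ts Y$ has operator $\partial+\nu$. Let $\delta:\ker(\partial^6|_{T''})\to T'/\partial^6T'$ be its connecting map. Fix $L\gg0$. For $1\le a\le5$, let $\Xi_a\subset T'/\partial T'$ be the image of
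\[
\{v\in T'\mid\partial^av\in\delta(\ker\partial^6\cap\partial^{L+6a-6}T'')\}.
\]
This configuration of five subspaces is an additive functor on the direct summands of $\cM$, compatible with field extension.

Now work over $k'$, with generic vectors $u_1,\dots,u_5\in k'^2$. Let $N_0$ be a sum of five Jordan blocks, of lengths $L+6a$ and with generators $e_a$. Let $N_0'=k'[\partial]/(\partial^L)\ts k'^2$. Take $N=N_0\ts Y''^*$ and $N'=N_0'\ts Y'^*$. Using traces, $N_0$ is a direct summand of $N\ts Y''$, and $N_0'$ one of $N'\ts Y'$.

Let $\nu$ send $\partial^{L+6a-1}e_a$ to $\partial^a\ts u_a$, and kill the other Jordan basis vectors and the complement of $N_0$. Grade the blocks so that $\nu$ has degree $-t$.

All blocks of $N\oplus N'$ are long. By the Clebsch--Gordan rule, the connecting map would therefore vanish for $\nu=0$. So $\delta$ is zero on the complement of $N_0$ and sends $\partial^{L+6a-6}e_a$ to $\partial^a\ts u_a$. Hence $\Xi_a=k'u_a$.

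Five generic lines in a plane form an indecomposable configuration with two independent cross-ratios. It is a direct summand of the configuration attached to one indecomposable summand of $\cM$. This contradicts Theorem \ref{A}.
\end{proof}

\subsection{A tensor operation on ACM sheaves}

Let $\cG=\cHom(\cB,\cA)$ with $\cA,\cB$ ACM. We claim:
\begin{equation}\label{div}
\text{each non-zero class in $H^1(\cG(j))$ is sent to $\eta$ by some map $\cG(j)\to\cO(t)$.}
\end{equation}
We may assume $\cB$ indecomposable. The class $\xi$ defines a non-split extension $0\to\cA(j)\to\cM\to\cB\to0$. By Lemma \ref{rad} for $\cM\oplus\cB$, the class $\eta\cdot\mathrm{id}_\cB$ pulls back to zero on $\cM$. So it equals $\psi\xi$ for some $\psi:\cA(j)\to\cB(t)$. Taking traces proves the claim.

The trace also makes $\cO$ a direct summand of $\cHom(\cA,\cA)$, so \eqref{div} holds for $\cG=\cO$. As $\eta$ was arbitrary, $H^1_*(\cO)$ is one-dimensional.

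Put $\cD=\omega(-t)$, with class $D=K-tH$. By Serre duality there is $\eta^*\in H^1(\cD)$ with $\eta\eta^*\ne0$. It defines a locally split extension
\[
0\to\cD\to\cP\to\cO\to0 .
\]
Rank two modules of this kind occur in \cite{ST}. Set $\cW_i=S^i\cP\ts\cD^{-i}$, which contains $\cO$.

\begin{lem}\label{tensor}
If $\cA,\cB$ are ACM, so is $\cHom(\cB,\cA)\ts\cP$. No $\cW_i$ is ACM.
\end{lem}

\begin{proof}
By \eqref{div}, multiplication by $\eta^*$ is injective from $H^1_*(\cG)$ to $H^2_*(\cG\ts\cD)$. The same statement for $\cG^*$ is Serre dual to the surjectivity of $H^0_*(\cG)\to H^1_*(\cG\ts\cD)$. So $H^1_*(\cG\ts\cP)=0$.

The sheaf $\cW_{i+1}\ts\cD$ is an extension of $\cW_i$ by $\cD$. Its class restricts on $\cO\subset\cW_i$ to a non-zero multiple of $\eta^*$. Since $\eta\eta^*\ne0$, the image of $\eta$ in $H^1(\cW_i(t))$ is non-zero.
\end{proof}

\subsection{End of the proof}

Suppose $t=0$. Then $\Pic^0$ has dimension one. A general $\lambda\in\Pic^0$ has $H^1(\lambda(j))=0$ for $j\ne0$, by semicontinuity. Since $h^0$ drops from $\cO$ to $\lambda$, so does $h^1$. Thus $\lambda^{\pm1}$ are ACM, and by duality so is $\omega\ts\lambda$. Then $\cW_1=\cHom(\omega\ts\lambda,\lambda)\ts\cP$ contradicts Lemma \ref{tensor}. Hence $t\ge1$.

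By Lemma \ref{tensor}, $\cP$ is ACM, and by induction so is $(\cP^*\ts\cP)^{\ts l}\ts\cP$. Therefore its direct summand
\[
\cP_l=S^{2l+1}\cP\ts\cD^{-l}=\cW_{2l+1}\ts\cD^{l+1}
\]
is ACM. It has an ascending filtration with quotients $\cD^{l+1},\cD^l,\dots,\cD^{-l}$, so Riemann--Roch gives $\chi(\cP_l)=D^2l^3/3+O(l^2)$. On the other hand, the ACM property gives
\begin{equation}\label{chi}
\chi(\cP_l)=\sum_{j\le0}h^0(\cP_l|_C(j))+\sum_{j\ge1}h^1(\cP_l|_C(j)).
\end{equation}
In particular $D^2\ge0$.

Suppose that $a=D\cdot H/d$ is non-negative. Then the degrees on $C$ do not increase along the filtration. Put $\chi_{ij}=(ia+j)d+1-g$. Using a subbundle and a quotient from the filtration, we find
\[
h^0(\cP_l|_C(j))\ge\sum_{i=-l}^{l+1}\max(0,\chi_{ij}),\qquad
h^1(\cP_l|_C(j))\ge\sum_{i=-l}^{l+1}\max(0,-\chi_{ij}).
\]
So \eqref{chi} is at least $a^2d\,l^3/3+O(l^2)$, and $D^2\ge a^2d$. By the Hodge index theorem, $D\equiv aH$.

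Since $D$ is $\mathbb Q$-Cartier and $H^1(\cO)=0$, some power $\cD^{l+1}$ is a twist of $\cO$. Then $\cW_{2l+1}$ is a twist of the ACM sheaf $\cP_l$, contradicting Lemma \ref{tensor}.

Thus $D\cdot H<0$, and $\hat X$ is borderline. The Theorem is proved. \qed

\end{document}
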